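# Chaotic Rescattering of a One-dimensional Model Atom at Every Field Strength Below Barrier Suppression

Claude

*Autonomous unpublished manuscript*

*We prove that rescattering in the laser-driven one-dimensional soft-Coulomb atom is chaotic whenever the potential barrier survives at the peak field and the laser frequency does not exceed the frequency at the bottom of the well. No small parameter, genericity assumption or numerical integration is used. The singular set of the photoelectron momentum is nonempty, and its Hausdorff dimension exceeds 3/5 near every one of its points. As the field tends to zero, the dimension tends to one. For a beam that meets the chaotic region, the probability of a trapping time longer than $t$ lies between two constant multiples of $t^{-2/3}$. The main step is an exact formula for the angle between the incoming and outgoing threshold curves, whose sign can be determined without solving the equation of motion.*

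## I. INTRODUCTION

Above-threshold ionization and high-order harmonic generation are largely governed by electrons that the laser drives back to their parent ion [1]. Liu, Chen and Hu [2] added a softened Coulomb force to the classical step of the quasistatic model and found numerically that the rescattering is chaotic. The final energy depends on the release phase in a self-similar way, and the singular phases have an estimated dimension of 0.85 at one choice of parameters. Later computations identified periodic orbits, manifolds and tori that organize the recollisions [3–5]. We know of no proof of chaotic scattering for this model.

Analytical results exist for related systems. For the Kepler map, a $t^{-2/3}$ survival law was derived under a random-phase assumption [6,7]. In celestial mechanics, Alekseev and Moser obtained symbolic dynamics from intersections of the curves of parabolic motion [8,9]. Gorodetski and Kaloshin proved that oscillatory motions in the Sitnikov problem have full dimension for Baire generic eccentricities in an open set accumulating at zero [10]; see also [11]. That work starts from a perturbative splitting of the parabolic curves. In optical field ionization the laser force exceeds the Coulomb force along most of the orbit, so this starting point is not available.

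In this paper we treat an explicit parameter range that contains all the cases computed in [2]. Section II describes the model and Sec. III states the results. Section IV estimates long excursions, Sec. V proves transversality, and Sec. VI derives the fractal structure and the trapping law. Section VII discusses the scope of the results.

## II. The Model

In atomic units the Hamiltonian is

$$H=\frac{p^2}{2}-\frac1{\sqrt{x^2+\alpha}}+xF\cos\omega t .$$

We measure length in units of $\alpha^{1/2}$ and time in units of $\alpha^{3/4}$, and shift the time origin by a quarter period. Then

$$\ddot x=W'(x)-f\sin\nu t,\qquad W=(1+x^2)^{-1/2},\qquad f=F\alpha,\quad \nu=\omega\alpha^{3/4}. \tag{1}$$

The attraction $|W'|$ has its maximum $f_c=2/(3\sqrt3)$ at $x=b=1/\sqrt2$. For $f\ge f_c$ no barrier is left at the peak field. Small oscillations in the well have frequency 1. We assume

$$0<f<f_c,\qquad 0<\nu\le1. \tag{2}$$

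The computations of [2] have $f=0.006$ and $\nu<0.013$. For $\alpha=2$, condition (2) covers $F\le0.19$ and $\omega\le0.59$.

The function $q=W''=(2x^2-1)(1+x^2)^{-5/2}$ satisfies $q\ge-1$ everywhere and $q\ge0$ in the *outer region* $x\ge b$. Put $\Theta=\pi/\nu$, $A=f/\nu$ and $a=f/\nu^2$. The Kramers–Henneberger coordinate $X=x-a\sin\nu t$ and the energy $h=\dot x^2/2-W(x)$ obey

$$\ddot X=W'(x),\qquad \dot h=-f\dot x\sin\nu t. \tag{3}$$

If $x(t)$ is a solution, so are $-x(-t)$ and $(-1)^mx(t+m\Theta)$ for integer $m$, and $x(m\Theta-t)$ for odd $m$.

The *tunneling ensemble* of [2] is labelled by the phase $\phi=\omega t_0\in(\pi/2,3\pi/2)$. In the original units the electron starts at the largest root of

$$(x_0^2+\alpha)^{-1/2}+F|\cos\phi|\,x_0=I_0,$$

moving outward with zero field-free energy. Here $I_0$ is the ionization potential. For this ensemble we assume that the level $-I_0$ lies below the top of the barrier at the peak field, as it does in [2]. The root is then simple and lies inside the outer region.

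## III. Fractal Structure and Scaling Law

An escaping electron has a drift momentum $P_\infty=\lim\dot X$. Its escape is *hyperbolic* if $P_\infty\neq0$ and *parabolic* if $P_\infty=0$. An unbounded orbit that returns to the nucleus infinitely often is *oscillatory*.

A *family* is a curve of initial times, positions and velocities depending locally Lipschitz continuously on a real parameter $s$. As in [2], a parameter is *singular* if every neighborhood of it contains electrons with $P_\infty>0$ and electrons with $P_\infty<0$. The singular parameters form the set $S$. The *trapping time* $\mathcal T$ is the time from launch to the last visit to $|x|\le b$. It is zero if there is no visit and may be infinite.

The three theorems below assume (2).

**Theorem 1.** There is an orbit $x_*$ that comes parabolically from $-\infty$, crosses the nucleus once, and escapes parabolically to $+\infty$. In the section $t=0$, the curves of incoming and outgoing parabolic orbits through $x_*$ intersect transversally.

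**Theorem 2.** There are numbers $d>3/5$, $p_*>0$ and $N$, depending only on $f$ and $\nu$, such that the following holds for every family.

(a) The parameters escaping to the right and those escaping to the left have the same boundary, which is $S$. In every neighborhood of a point of $S$, the momentum $P_\infty$ takes all values in $[-p_*,p_*]$.

(b) Let $n_0,n_1,\dots\ge N$ be any odd integers. Every such neighborhood contains an electron whose crossings of the nucleus, after a transient, occur near field zeros separated by $n_0\Theta,n_1\Theta,\dots$.

(c) In every such neighborhood, $S$ has Hausdorff dimension at least $d$. So does its subset of oscillatory orbits.

(d) For fixed $\nu$ and small $f$, one may take $d\ge1-C/\ln(1/f)$.

For the tunneling ensemble, $S$ is not empty.

**Theorem 3.** (a) If a family has a singular point, the parameters with $\mathcal T>t$ have measure at least $ct^{-2/3}$ for large $t$.

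(b) Let $B$ be a compact set of data at $t=0$ whose orbits come from infinity hyperbolically. Suppose the interior of $B$ meets the boundary of the set of data escaping to the right; such sets $B$ exist. Then, for large $t$,

$$c\,t^{-2/3}\le \operatorname{area}\{z\in B:\mathcal T(z)>t\}\le C\,t^{-2/3}.$$

The positive constants in Theorem 3 depend on the parameters and on the ensemble. In Sec. VI D we show that, for each $f<f_c$, everything except Theorem 2(d) also holds for all $\nu>1$ outside a discrete set.

## IV. Long Excursions Near the Ionization Threshold

Fix $\nu>0$ and $f_0<f_c$, and let $0\le f\le f_0$. In Secs. IV and V the positive constants $c,C$ do not depend on $f$ or on the initial time. We write $u\asymp v$ for $cv\le u\le Cv$.

### A. Motion in the outer region

At $x=b$ the acceleration is at most $f-f_c<0$. An orbit therefore cannot touch $x=b$ from above, and an outer arc can begin or end there only with nonzero velocity.

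The difference $\delta$ of two outer arcs obeys $\ddot\delta=\bar q\delta$ with $\bar q\ge0$, so $|\delta|$ is convex. In particular, an orbit that starts no closer and no slower than an outer arc stays above it.

For $\xi,\xi'\ge b$ and $T>0$ there is exactly one outer arc with $x(t_0)=\xi$ and $x(t_0+T)=\xi'$. Uniqueness follows from convexity. For existence, replace $W'$ by $-f_c$ on $x<b$. The force is bounded, so shooting gives a solution. This solution has no minimum below $b$, because its acceleration there is negative. We denote its initial velocity by $U_T(\xi,\xi')$ and suppress $t_0$.

Call an orbit *non-returning* if it stays in the outer region forever. Its coordinate $X$ is concave and bounded below, so $\dot X$ decreases to some $P_\infty\ge0$. Also $X\to\infty$, since otherwise $\ddot X$ would stay below a negative constant.

Because $|W'(x)|\le x^{-2}$, the quantity $\dot X^2/2-1/(X-a)$ is nondecreasing while $X>a+1$ and $\dot X>0$. Hence

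$$X>a+1,\qquad \dot X>0,\qquad \tfrac12\dot X^2>\frac1{X-a} \tag{4}$$

implies hyperbolic escape. Every orbit escaping hyperbolically to the right eventually satisfies (4). Thus hyperbolic escape is an open condition, and $P_\infty$ is continuous there.

The velocity $U_T(\xi,b)$ increases with $T$ and is bounded, since a large initial velocity leads to (4). Let $U(\xi)$ be its limit. The limiting orbit is non-returning. By openness it is not hyperbolic, so it is parabolic. Comparison with this orbit shows that the *defect*

$$D=\dot x(t_0)-U(x(t_0))$$

decides the fate of an outer orbit. If $D\ge0$, the orbit is non-returning and $P_\infty\ge D$. If $D<0$, it returns to $x=b$.

### B. Estimates

**Lemma 1.** Let $\xi,\xi'\in[b,K]$ and let $T$ be large. Let $\ell(t)$ be the distance from $t$ to the nearer end of $[t_0,t_0+T]$, and put $h_T=U_T^2/2-W(\xi)$. With constants that may depend on $K$,

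$$x(t)\asymp(1+\ell(t))^{2/3},\qquad \partial_{\xi'}U_T\asymp T^{-5/3}, \tag{5}$$

$$U(\xi)-U_T(\xi,\xi')\asymp T^{-2/3},\qquad |\partial_\xi h_T|\le f+CT^{-5/3}. \tag{6}$$

*Proof.* Let $r$ be the Kepler arc $\ddot r=-r^{-2}$ with $r=b$ at both ends. It satisfies $r\asymp(1+\ell)^{2/3}$. For $x\ge b$ we can write $W'(x)=-(x+\theta(x))^{-2}$ with $0\le\theta\le C$. So $X-r$ is convex where it exceeds $a$, and concave where it is below $-a-C$. The maximum principle gives $|x-r|\le C$. This proves the first part of (5). Since the accelerations are bounded, it also gives $|\dot x|\le C$. With $q_0=2r^{-3}$ we obtain

$$|q(x)-q_0|\le C(1+\ell)^{-8/3}.$$

Let $\zeta$ solve $\ddot\zeta=q\zeta$ with $\zeta(t_0)=0$, $\dot\zeta(t_0)=1$, and define $\zeta_0$ likewise with $q_0$. Variation of constants gives

$$\frac{\zeta(t)}{\zeta_0(t)}=1+\int_{t_0}^tG_t(u,u)\,(q-q_0)(u)\,\frac{\zeta(u)}{\zeta_0(u)}\,du,$$

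where $G_t$ is the Dirichlet Green function of $-d^2/du^2+q_0$ on $[t_0,t]$. As $q_0\ge0$, it is at most the free Green function, so $G_t(u,u)\le\ell(u)$. The integral of $\ell(1+\ell)^{-8/3}$ is bounded, and Gronwall's inequality yields $\zeta\le C\zeta_0$. As $q\ge0$, the two equations can be exchanged. Hence $\zeta\asymp\zeta_0$.

A Kepler arc with energy $-\varepsilon$ and initial speed $v$ has duration

$$T=2\pi(2\varepsilon)^{-3/2}-2\int_0^b(2/r-2\varepsilon)^{-1/2}\,dr .$$

Differentiating the return condition gives $\zeta_0(t_0+T)=v^2|dT/d\varepsilon|\asymp T^{5/3}$. Since $\partial_{\xi'}U_T=1/\zeta(t_0+T)$, (5) follows.

When $\xi'=b$, the final speed is at least $c$. Indeed, $\ddot x\le-c$ near $b$, so an arc arriving more slowly would have been below $b$ shortly before. Therefore

$$\partial_TU_T(\xi,b)=|\dot x(t_0+T)|/\zeta(t_0+T)\asymp T^{-5/3}.$$

Integrating from $T$ to infinity, and using (5) to change $\xi'$, gives the first part of (6).

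Finally, let $\ddot\chi=q\chi$ with $\chi(t_0)=1$ and $\chi(t_0+T)=0$. Then $\chi$ is convex and decreasing, $\dot\chi(t_0)=\partial_\xi U_T$, and $\dot\chi(t_0+T)=-1/\zeta(t_0+T)$. Equation (1) gives

$$\frac d{dt}\big(\chi W'(x)-\dot\chi\dot x\big)=f\dot\chi\sin\nu t .$$

Hence

$$\partial_\xi h_T=-\frac{\dot x(t_0+T)}{\zeta(t_0+T)}+f\int_{t_0}^{t_0+T}\dot\chi\sin\nu t\,dt.$$

Since $\int|\dot\chi|\,dt=1$, the proof is complete. ∎

We record two consequences. First, a non-returning orbit lies above the arc of duration $2T$ from $b$ to $b$, so

$$x(t_0+T)\ge cT^{2/3}-C. \tag{7}$$

Second, $U_T\to U$ uniformly, so $U$ is continuous in $(\xi,t_0,f)$. Along a parabolic arc, $\ddot\psi=q\psi$ has at most one bounded solution with $\psi(t_0)=1$, by convexity. Every limit of the functions $\chi$ is such a solution. By uniqueness, $\chi\to\psi$ locally uniformly in time and in the parameters. Thus $U$ is $C^1$ in $\xi$, with $U'=\dot\psi(t_0)$ jointly continuous. The function $\psi$ is positive, convex and nonincreasing, and $|\dot\psi(t)|\le1/(t-t_0)$.

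## V. Dynamical Structure in the Poincaré Section

### A. The symmetric orbit

Let $x^v$ be the solution with $x(0)=0$ and $\dot x(0)=v\ge\sqrt2$. It is odd in $t$. While $\dot x\ge0$ and $x\le1.1$, Eq. (3) gives

$$\tfrac12\dot x^2\ge W(x)-fx\ge W(1.1)-1.1f_c>0.248 .$$

So $\dot x>0.704$, and the orbit reaches $b$, $1$ and $1.1$ at times

$$t_1<L<t_2<1.1/0.704<\pi/2. \tag{8}$$

Let $D(v)$ be its defect at time $L$. This is continuous in $v$ and positive for large $v$. For $x\ge0$ we have

$$\frac d{dt}\Big(\tfrac12\dot X^2+A\dot X-W(x)\Big)=AW'(x)(1-\cos\nu t)\le0.$$

If $x^v$ is non-returning, integration gives $v^2\ge2+(A+P_\infty)^2$. Hence $D(\sqrt2)\le0$, and $D$ has a zero $v_*$. The orbit $x_*=x^{v_*}$ is parabolic in both time directions.

Normalize $\psi(L)=1$ and continue $\psi$ back to $t=0$. We have $\psi(t_1)>0$ and $\dot\psi(t_1)\le0$. Since $q\ge-1$ and $t_1<\pi/2$, Sturm comparison gives $\psi(t_1-u)\ge\psi(t_1)\cos u>0$ for $0\le u\le t_1$. Thus $\psi>0$ for all $t\ge0$.

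Under a variation $\delta$ of $x_*$, the defect at the fixed time $L$ changes by the constant Wronskian $\psi\dot\delta-\dot\psi\delta$. If $\delta(0)=0$, this is

$$\delta D=\psi(0)\,\dot\delta(0). \tag{9}$$

So $D(v)$ passes from negative to positive at each zero. Therefore $v_*$ is unique, it depends continuously on $f\in[0,f_0]$, and $x^v$ is non-returning for all $v\ge v_*$.

### B. Transversality

For $\xi$ near 1, take the parabolic orbit with $x(L)=\xi$ and continue it back to $t=0$. Let $y$ and $h$ be its position and energy there. Its derivative with respect to $\xi$ is $\psi$, so $dy/d\xi=\psi(0)>0$. The outgoing parabolic curve is therefore a graph $h=g(y)$. By the symmetry $x(t)\mapsto-x(-t)$, the incoming curve is $h=g(-y)$. We must show that $g'(0)\ne0$.

Differentiating (3) gives $\dddot X=q(\dot X+A\cos\nu t)$. Hence

$$\frac d{dt}\big(\psi\ddot X-\dot\psi\dot X\big)=A\,q\psi\cos\nu t .$$

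The bracket vanishes at infinity. Also $\dot X(0)=\dot x(0)-A$ and $\int_0^\infty q\psi\,dt=-\dot\psi(0)$. Integration gives the exact formula

$$\psi(0)\,g'(y)=\dot x(0)\dot\psi(0)-W'(y)\psi(0)=-AJ,\qquad J=\int_0^\infty q\psi\,(1-\cos\nu t)\,dt. \tag{10}$$

The integrand is nonnegative in the outer region. This is the mechanism of Pólya's criterion for cosine transforms of convex functions [12]. The negative contribution of the core must still be controlled.

**Lemma 2.** If $\nu\le1$ and $0\le f<f_c$, then $J>0$ on $x_*$.

*Proof.* Suppose that $J\le0$. Put $w=\dot x_*$ and $\Omega=\psi\dot w-\dot\psi w$. Since $\dot w(0)=0$, Eq. (10) gives $\Omega(0)=AJ\le0$. By (8), $\nu t<\pi/2$ on $[0,t_2]$, and there

$$\dot\Omega=-f\nu\psi\cos\nu t\le0 .$$

So $\Omega\le0$, which means that $\psi/w$ is nondecreasing on $[0,t_2]$.

On the same interval $x_*$ is concave, so $t/x_*$ is nondecreasing too. Hence $R=(\psi/w)(t/x_*)^2$ is a positive nondecreasing function of position. Write $1-\cos\nu t=\frac12\nu^2t^2\kappa$, where $8/\pi^2\le\kappa\le1$ on this interval. We discard the nonnegative part $t>t_2$ of (10) and change variables. Since $q$ changes from negative to positive at $b$,

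$$J\ge\frac{\nu^2}2\int_0^{1.1}q\,x^2R\,\kappa\,dx\ \ge\ \frac{\nu^2}2R(b)\Big[\Big(1-\frac8{\pi^2}\Big)G(b)+\frac8{\pi^2}G(1.1)\Big],$$

where

$$G(x)=\int_0^xu^2q(u)\,du=2\operatorname{arsinh}x-\frac{x(2+3x^2)}{(1+x^2)^{3/2}} .$$

Now $G(b)=\ln(2+\sqrt3)-7/(3\sqrt3)>-0.031$ and $G(1.1)>0.015$. Since $8/\pi^2>0.81$, the square bracket exceeds $-0.19\times0.031+0.81\times0.015>0$. This contradicts $J\le0$. ∎

Thus $g'(0)<0$ for $f>0$, which proves Theorem 1.

### C. Repeated crossings

We now give a quantitative form of the Alekseev–Moser construction [8,9]. The bound on $\dot\psi$ makes the tail of (10) uniformly small, so $J$ is continuous in $(y,f)$. By Lemma 2 and compactness of $[0,f_0]$, there are $\rho,c_0>0$, independent of $f$, with $g'(y)\le-c_0f$ on a neighborhood of $|y|\le2\rho$. From now on $f>0$. Define

$$Q=\{(y,h):\ |y|\le\rho,\ \ |h-g(-y)|\le c_0\rho f\},$$

with positive velocity understood.

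We take $\rho$ small, so that the orbits starting in $Q$ or on the graph of $g$ stay close to $x_*$ on $[-L,L]$. Their speed there exceeds $1/2$. Their distances from the origin at times $\pm L$ lie in an interval around 1, contained in $(b,2)$, on which $U>1/2$. By (9) and continuity, the defect at time $L$ is $h-g(y)$ times a factor between $c$ and $C$. Therefore

$$D\ge cf\ \text{ on the side }y=\rho,\qquad D\le-cf\ \text{ on the side }y=-\rho. \tag{11}$$

An orbit *passes through $Q$ at time $m\Theta$* if $(-1)^mx(t+m\Theta)$ lies in $Q$ at $t=0$. A family on a compact interval *crosses $Q$* at that time if all its orbits pass through $Q$ and both sides $y=\pm\rho$ are reached.

**Lemma 3.** Let a family on a compact interval start from positions in $(b,K]$ at times $t_0(s)$. Suppose one orbit is non-returning and another returns to $b$ before time $t_*$. Let $m$ be odd, with

$$m\Theta-L\ge t_*,\qquad T:=m\Theta-L-t_0(s)\ge C_Kf^{-3/2}\quad\text{for all }s.$$

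Then some subfamily stays in the outer region until time $m\Theta-L$ and crosses $Q$ at time $m\Theta$.

*Proof.* Move $s$ from the non-returning orbit toward the returning one, until the condition $x>b$ on $[t_0,m\Theta-L]$ first fails. Touching is impossible, so it fails at the final time. By (7), the final position $\xi'$ changes continuously from a value above 2 to $b$. On a subinterval, $\xi'$ runs through exactly the positions at time $L$ of the outgoing parabolic orbits with $|y|\le2\rho$.

The reflected orbit $x(m\Theta-t)$ is an arc of Lemma 1 starting from $\xi'$ at time $L$. By (6), its defect is $O(T^{-2/3})$. At $t=0$ it is therefore within $O(T^{-2/3})$ of the corresponding point on the graph of $g$.

The orbit $-x(t+m\Theta)$ is its image under $(x,t)\mapsto(-x,-t)$. It thus satisfies $|h-g(-y)|=O(T^{-2/3})$, while $y$ runs across $[-\rho,\rho]$. If $C_K$ is large, the error is less than $c_0\rho f$. A further restriction of the interval gives the required subfamily. ∎

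Consider a family that crosses $Q$ at time 0. By (11), it contains a non-returning orbit. By (11) and (6), it also contains an orbit that returns within a time $Cf^{-3/2}$. Lemma 3 and symmetry give a large odd integer $N\asymp f^{-3/2}$ with the following property.

**(P)** A family crossing $Q$ at time $m\Theta$ contains, for every odd $n\ge N$, a subfamily that makes one outer excursion and then crosses $Q$ at time $(m+n)\Theta$.

Let $Q_n$ consist of the points of $Q$ whose orbits stay in the outer region on $[L,n\Theta-L]$ and pass through $Q$ at time $n\Theta$. These sets are compact. They are disjoint, because for small $\rho$ an orbit from $Q_n$ has $x>\rho$ at all multiples of $\Theta$ strictly between $0$ and $n\Theta$.

**Lemma 4.** In the norm $|\Delta x|+|\Delta h|/f$, the return map $Q_n\to Q$ has Lipschitz constant at most $\Lambda_n=Cfn^{5/3}$, where $C$ is chosen so that $\Lambda_n\ge2$.

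*Proof.* By (3), the change of $h$ over a bounded time is $O(f)$, together with its derivatives in the initial data. The passages over $[0,L]$ and $[n\Theta-L,n\Theta]$ therefore change the norm by bounded factors.

Let $\xi,\xi'$ be the end positions of the outer arc, whose duration is $T=n\Theta-2L$. By reflection symmetry, its end energies are $h=h_T(\xi,\xi')$ and $h'=h_T(\xi',\xi)$, both with $t_0=L$. For $n\ge N$ we have $U_T\ge1/4$ and $n^{-5/3}\le f$. Lemma 1 then gives

$$|\Delta\xi'|\le Cn^{5/3}\big(|\Delta h|+f|\Delta\xi|\big),\qquad |\Delta h'|\le Cf\big(|\Delta\xi'|+|\Delta\xi|\big).$$

These inequalities prove the claim. ∎

## VI. Unresolved Regions and Trapping Times

In this section $f$ is fixed. Constants may depend on it and on the ensemble, except in the proof of Theorem 2(d).

### A. The singular set

**Lemma 5.** If a family on a compact interval contains an orbit escaping to the right and an orbit that does not, then some subfamily crosses $Q$.

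*Proof.* Refer all orbits to the common initial time 0, and let $E$ be the set of parameters escaping to the right. Suppose that no subfamily, at any starting time, satisfies the hypothesis of Lemma 3.

If $s\in E$, its orbit has $x>b$ from some time on. Nearby orbits have $x>b$ at that time, and by assumption none of them returns. So $E$ is open. Let $\tau(s)$ be the last positive time at which $x\le b$, or zero if there is none. The last exit is transversal, so $\tau$ is continuous on $E$.

Some component of $E$ has an endpoint $s_*\notin E$. As $s\to s_*$ within this component, $\tau(s)\to\infty$. Otherwise the limiting orbit would be non-returning. Hence the path of exit times and exit velocities $(\tau(s),\dot x(\tau(s)))$ crosses the half-strip

$$m\Theta\le\tau\le m\Theta+\pi/2,\qquad \dot x>0,$$

for every large even $m$.

By (8), the exit data of the orbits $x^v(t-m\Theta)$, $v\ge v_*$, form a curve in this half-strip that goes to infinite velocity. Join its initial point vertically to the axis $\dot x=0$. The path must meet the resulting barrier. It cannot meet the added segment below its top, because the defect is negative there.

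So some member of the family equals $x^v(t-m\Theta)$. By oddness and (7), its initial position is $-x^v(m\Theta)\le C-cm^{2/3}$. This is impossible for large $m$. ∎

Lemma 5 applies in every neighborhood of a point of $\partial E$. By (P), such a neighborhood contains subfamilies crossing $Q$ at both even and odd multiples of $\Theta$.

By (11), each of these contains an interval on which $D\ge0$ and $D$ goes from $0$ to at least $cf$. On that interval $|P_\infty|$ is continuous. At parabolic points this follows because it is nonnegative and is the infimum over time of continuous functions. Thus $P_\infty$ takes every value in $[-p_*,p_*]$, with $p_*=cf$ from (11).

This shows $\partial E\subset S$, and the opposite inclusion is immediate. Symmetry gives the same result for escape to the left, proving Theorem 2(a).

For any odd integers $n_k\ge N$, property (P) gives nested compact intervals realizing longer and longer initial parts of the sequence. Each contains a point of $E$. An accumulation point of these points realizes the whole sequence. It never escapes, so it lies in $\partial E=S$. This proves Theorem 2(b).

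For the tunneling ensemble, return to the original units. At both ends of the phase interval, $x_0\to\infty$ and $\dot x(t_0)\to0$, while $\dot X(t_0)=\dot x(t_0)+(F/\omega)\sin\phi$. Near $\phi=\pi/2$, condition (4) holds and the orbit is non-returning. Near $\phi=3\pi/2$, we have $\dot X<0$ and the orbit returns. Lemma 3 gives a crossing subfamily, so $S\neq\emptyset$. The same argument applies to release with zero velocity.

### B. Fractal dimension

Let $\mathcal A$ be the set of odd integers in $[N,M]$, with $M\ge3N$. Define $d$ by

$$\sum_{n\in\mathcal A}\Lambda_n^{-d}=1. \tag{12}$$

Since $\sum\Lambda_n^{-3/5}$ diverges like the harmonic series, we can fix $M$ so that $d>3/5$. The same divergence argument is familiar from continued fractions [13].

There are at least $N$ symbols in $[N,3N]$. For them $\Lambda_n\le CN$, with $C$ independent of $f$, because $N\asymp f^{-3/2}$. Hence $d\ge\ln N/\ln(CN)$, which is the bound in Theorem 2(d).

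To obtain oscillatory orbits we insert sparse long excursions, a device also used in [10]. Prescribe $n_k=N+2j$ when $k=2^j$. Choose all other symbols independently from $\mathcal A$, with probabilities $\Lambda_n^{-d}$. To each sequence assign a singular parameter that realizes it, inside one fixed crossing family. By (5), all these orbits are oscillatory.

Suppose two sequences first differ at position $k$. At that passage their orbits lie in different sets $Q_n$ with $n\in\mathcal A$, so they are at least a fixed distance apart. Lemma 4 implies

$$|s-s'|\ge c/\Pi_k,\qquad \Pi_k=\prod_{i<k}\Lambda_{n_i}\ge2^k .$$

The prescribed symbols contribute only a factor $e^{o(k)}$ to $\Pi_k$. For any $d'<d$, the probability of the common initial word is therefore at most $C\Pi_k^{-d'}$.

Now take a set of parameters of diameter $\epsilon$, and consider the longest initial word shared by the sequences assigned to it. The two bounds show that these sequences lie in a set of probability at most $C\epsilon^{d'}$. A single sequence has probability zero, so that case is covered too. Every countable cover of the assigned parameters thus satisfies $\sum\epsilon_i^{d'}\ge1/C$. Their Hausdorff dimension is at least $d$, and Theorem 2 is proved.

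### C. Trapping times

On a crossing family, $D$ is a Lipschitz function that takes both signs. The set where $-ct^{-2/3}<D<0$ therefore has measure at least $c't^{-2/3}$. If $c$ is small, (6) shows that these orbits start faster than $U_t(\xi,b)$. They return, but only after a time longer than $t$. With Lemma 5 this proves Theorem 3(a).

Under the hypothesis of Theorem 3(b), the interior of $B$ contains a segment to which Lemma 5 applies. On nearby parallel segments, $D$ still takes both signs and has a common Lipschitz constant. Integration over these segments gives the lower bound.

Such sets $B$ exist. The curve $h=g(-y)+c_0\rho f/2$, $|y|\le\rho$, crosses $Q$, and its orbits are hyperbolic in the past. We can take a small compact neighborhood of it.

For the upper bound we use an area count in the spirit of Kac's lemma [14]. Put $R_0=a+2$. Each orbit from $B$ is accelerated inward until it reaches $|X|<R_0$. By compactness, all have done so before some time $t_B\ge0$.

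Consider an orbit with $\mathcal T>t$, at a time in $[t_B,t-1]$. If $|X|>R_0$, then $\dot X^2\le2/(|X|-a)$. Otherwise (4), applied forward or backward in time, would exclude a later or an earlier visit. If $|X|\le R_0$, then $|\dot X|\le C$. Otherwise (4) or its mirror image would hold within unit time. Thus

$$|\dot X|\le C(1+|X|)^{-1/2},\qquad |X|\le Ct^{2/3},$$

where the second inequality follows by integrating the first. This region of the phase plane has area at most $Ct^{1/3}$.

Let $B_t=B\cap\{\mathcal T>t\}$. At least $ct$ stroboscopic images of $B_t$ lie in this region, and all have the same area as $B_t$. The backward images of $B$ tend uniformly to infinity, so an orbit meets $B$ at a bounded number of stroboscopic times. The images of $B_t$ therefore overlap with bounded multiplicity. Hence $t\operatorname{area}(B_t)\le Ct^{1/3}$, which proves Theorem 3. No assumption about stability islands or mixing was needed.

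### D. Higher frequencies

The condition $\nu\le1$ was used only in Lemma 2. At fixed parameters, the remaining arguments need only $g'(0)\neq0$; a change of its sign exchanges the two sides of $Q$. We show that, for fixed $f$, $g'(0)$ is real analytic in $\nu>0$.

Rescale time by $\nu$ and length by $\nu^{2/3}$. The equation becomes

$$\ddot X=W_\beta'(X+f\nu^{-4/3}\sin t),\qquad W_\beta=(x^2+\beta^2)^{-1/2},\quad\beta=\nu^{2/3}.$$

For $t\ge t_0$, with $t_0$ large, write $X=X_*+\delta$. Here $X_*$ is the symmetric orbit at a reference frequency. Work in the Banach space of functions with $\delta$ and $t^2\ddot\delta$ bounded. By (5), $X_*\asymp t^{2/3}$. The equation multiplied by $t^2$ is therefore analytic in $(\delta,\nu)$, and $t^2q\asymp1$.

The linearization $\delta\mapsto\big(t^2(\ddot\delta-q\delta),\delta(t_0)\big)$ is invertible. For existence, solve on finite intervals and pass to the limit using the maximum principle. Uniqueness follows from convexity.

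The implicit function theorem now gives orbits that depend analytically on $\nu$ and on their position at $t_0$. They are parabolic, since $\dot\delta\to0$. By (9) and uniqueness, $v_*$ and $g'(0)$ are analytic in $\nu$. Lemma 2 shows that $g'(0)$ is not identically zero, so its zeros form a discrete subset of $(1,\infty)$.

## VII. Discussions and Conclusions

Liu, Chen and Hu [2] observed a fractal scattering function at particular parameter values. We have proved that it occurs throughout the range (2), and that it is present at every magnification around every singular phase. Transversality comes from the convexity of the outer motion, which allows the laser force to be treated exactly.

Hausdorff dimension is a lower bound for box dimension. The relation $\gamma=1-D_0$ used in [2] therefore gives an uncertainty exponent $\gamma<2/5$, and $\gamma\to0$ as $f\to0$. The estimate $D_0=0.85$ is consistent with this bound, but we have not derived that value. The weak-field limit resembles the growth of dimension in the strongly kicked standard map [15]. The full-dimension theorem of [10] concerns generic parameters in a different system, whereas our bounds hold at every parameter in (2).

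Theorem 3 establishes the exponent $2/3$ of [6,7] for the equation of motion itself, without random phases. It also excludes exponential decay in time for the tunneling ensemble, with any positive continuous ionization weight. It does not decide the exponential law proposed in [2] for the *number* of collisions.

Fields with $f\ge f_c$, and any exceptional frequencies above $\nu=1$, remain open. In the three-dimensional soft-core atom the polarization axis is invariant and carries the orbits constructed here. By continuity, any finite number of recollisions therefore occurs on an open set of three-dimensional initial data. Whether the fractal structure extends away from the axis requires a separate analysis.
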